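\documentstyle[aps,manuscript]{revtex}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Upper Limits on the Muon Dipole Moments\\ from Lepton Flavor Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A $Z^\prime$ boson with non-universal charges contributes to the muon dipole moments through a loop enhanced by the tau mass. We derive from rare tau decays a limit on this contribution which depends on the lepton charges alone, and not on the $Z^\prime$ mass, coupling, mixing angles or phases. If the charges are vector-like and single out one family, the loop gives $\delta a_\mu<2.1\times10^{-10}$ and $|d_\mu|<2.0\times10^{-23}\,e$\,cm, and the bound is within 20\% of the best possible. The only vector-like charges left unconstrained are those of $L_\mu-L_\tau$. We also show that the known upper limit of 2.6 TeV on the mass of a third-family $Z^\prime$ giving $\delta a_\mu=221\times10^{-11}$ can be lowered to 0.17 TeV, and that 2.3 TeV holds for arbitrary flavor structure.
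\end{abstract}

The Fermilab experiment has completed its measurement of the muon anomalous magnetic moment~\cite{fnal}. The excess over the Standard Model (SM) is $(38\pm63)\times10^{-11}$ with the lattice value of the hadronic vacuum polarization~\cite{wp25}, but $(262\pm45)\times10^{-11}$ with the earlier dispersive value~\cite{wp20}. The same collaboration limits the electric dipole moment to $|d_\mu|<1.1\times10^{-19}\,e$\,cm~\cite{edm}, and a sensitivity of $6\times10^{-23}\,e$\,cm is planned at PSI~\cite{psi}. It is therefore useful to know, without hadronic input, how large a given kind of new physics can make these moments.

In this paper we answer this question for non-universal interactions. Huang, Lin, Shan and Zhang~\cite{hlsz} pointed out that an interaction of the third family reaches the muon through lepton mixing. With one real mixing angle they obtained $\delta a_\mu=221\times10^{-11}$, from dipole operators or from a $Z^\prime$ with $g^2\le4\pi$ and $M_{Z^\prime}\le2.6$ TeV. We allow independent complex $3\times3$ rotations of the left- and right-handed leptons. After a short treatment of the operators we derive our main result, a limit for a $Z^\prime$ with arbitrary charges, and then turn to its mass.

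Rare decays induced by a non-universal $Z^\prime$ have been studied in Refs.~\cite{lan,clt,buras}, and it is well known that $\tau\to3\mu$ is dangerous when diagonal and off-diagonal couplings coexist~\cite{heeck,acds}. The general analyses take the entries of the coupling matrices as independent, or fit chosen textures. With independent entries the rare decays cannot limit the tau loop, since they all vanish for a purely $\mu\tau$ coupling~\cite{heeck,acds,foot,fj}. Our observation is that they do limit it once the eigenvalues, which are the charges, are given. Related ideas, which connect diagonal and off-diagonal coefficients through a rank condition or through positivity, appear in Refs.~\cite{rank,pos}. We know of no earlier limit on the tau loop that holds for all mixing matrices.

We write the dipole interaction as ${\cal H}=c^{ij}\bar\ell_i\sigma^{\alpha\beta}P_L\ell_jF_{\alpha\beta}+h.c.$, so that~\cite{buras}
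\be\label{dip}
\delta a_i=-\frac{4m_i}{e}{\rm Re}\,c^{ii},\quad
|d_i|=2|{\rm Im}\,c^{ii}|,\quad
\Gamma(\ell_j\to\ell_i\gamma)=\frac{m_j^3}{4\pi}\left(|c^{ij}|^2+|c^{ji}|^2\right).
\ee
Throughout, $m_e=0$ except in logarithms, and $\rho=m_\mu/m_\tau=0.0595$.

Operators containing only the third family give $c^{ij}\propto v_iu_j^*$ in the mass basis, with unit vectors $u$ and $v$. Hence $|c^{\mu\mu}c^{\tau\tau}|=|c^{\mu\tau}c^{\tau\mu}|\le2\pi\Gamma(\tau\to\mu\gamma)/m_\tau^3$. With $t=|c^{\mu\mu}/c^{\tau\tau}|$ and $Br(\tau\to\mu\gamma)<4.2\times10^{-8}$~\cite{belleg},
\be
\left|\delta a_\mu+\frac{2im_\mu d_\mu}{e}\right|
\le\rho\sqrt{\frac{8t\,\Gamma(\tau\to\mu\gamma)}{\alpha m_\tau}}
<4.6\times10^{-10}\sqrt t .
\ee
The shift of Ref.~\cite{hlsz} now needs $t>23$, so the ``third family'' would have to be mostly the muon. This is an instance of the flavor alignment discussed in Ref.~\cite{ipw}.

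We now consider a $Z^\prime$ of mass $M\gg m_\tau$, without mass mixing with the $Z$,
\be
{\cal L}^{int}=-MZ^\prime_\alpha\,\bar\ell_i\gamma^\alpha(L_{ij}P_L+R_{ij}P_R)\ell_j,\qquad
X=\lambda\,U_X\,{\rm diag}(q_1^X,q_2^X,q_3^X)\,U_X^\dagger .
\ee
Here $X=L,R$, $\lambda=g/M$, the $U_X$ are arbitrary unitary matrices, and the charges are ordered, $q_1\le q_2\le q_3$. We call the charges vector-like if $q_i^L=q_i^R$, even when $U_L\ne U_R$. For each chirality we define
\be
T=q_1+q_2+q_3,\qquad S=q_1+q_3-2q_2,\qquad \Pi=(q_3-q_2)(q_2-q_1).
\ee
A $Z^\prime$ which singles out one family has $\Pi=0$. The one-loop dipole coefficient is~\cite{buras}
\be\label{loop}
c^{ij}=\frac{e}{48\pi^2}\sum_k\left(m_jR_{ik}R_{kj}-3m_kR_{ik}L_{kj}+m_iL_{ik}L_{kj}\right).
\ee
Let $l=L_{\mu\tau}$, $r=R_{\mu\tau}$, $w=|lr|$ and $K=m_\mu m_\tau/4\pi^2=4.756\times10^{-9}$ TeV$^2$. The tau loop gives
\be\label{amu}
\delta a_\mu=K\left[{\rm Re}(lr^*)-\frac\rho3\left(|l|^2+|r|^2\right)\right]\le Kw,\qquad
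|d_\mu|\le\frac{e}{2m_\mu}Kw .
\ee
The other two loops do not contribute to $d_\mu$. The electron loop lowers $a_\mu$. The muon loop has no $m_\tau$ enhancement, exists without flavor violation, and is tested by neutrino trident production~\cite{trident}. As in Ref.~\cite{hlsz}, $\delta a_\mu$ will mean the tau loop. Our task is to bound $w$.

We use five tau decays. The 90\% C.L. limits on the branching ratios into $\mu^-\mu^+\mu^-$, $\mu^-e^+e^-$, $\mu^-e^+\mu^-$ and $e^-\mu^+e^-$ are $B_{1,2,3,4}=(1.9,\,1.6,\,1.3,\,1.5)\times10^{-8}$~\cite{three}, and $B_\gamma=4.2\times10^{-8}$ as above. With $G=2\sqrt2G_F=32.99$ TeV$^{-2}$ and $B_e=Br(\tau\to e\nu\bar\nu)=0.1782$, we convert them into amplitudes,
\bea
A_i&=&G\sqrt{B_i/B_e}=(10.77,\ 9.89,\ 8.91,\ 9.57)\times10^{-3}\ {\rm TeV}^{-2},\nonumber\\
A_\gamma&=&G_F\sqrt{12\pi B_\gamma/(\alpha B_e)}=0.407\ {\rm TeV}^{-2}.
\eea
The tree amplitudes that we need form four vectors, each with four components labeled by $X,Y=L,R$,
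\be
x_1^{XY}=X_{\mu\tau}Y_{\mu\mu},\quad x_2^{XY}=X_{\mu\tau}Y_{ee},\quad
x_3^{XY}=X_{\mu\tau}Y_{\mu e},\quad x_4^{XY}=\delta_{XY}X_{\mu e}X_{e\tau}.
\ee
Let $C^{XY}$ be the coefficient of $(\bar\mu\gamma^\alpha P_X\tau)(\bar\ell\gamma_\alpha P_Y\ell)$. After completing the squares, the standard rate for light final leptons~\cite{buras,ko} reads
\be\label{rate}
\Gamma(\tau\to\mu\ell\bar\ell)=\frac{m_\tau^5}{1536\pi^3}
\left[\sum_{XY}n_{XY}|C^{XY}+4\eta_X|^2+\beta_\ell\sum_X|\eta_X|^2\right],
\ee
where $\eta_X$ is $e/m_\tau$ times the dipole coefficient for a muon of chirality $X$. For $\ell=\mu$, $n_{XY}=1+\delta_{XY}$ and $\beta_\mu=32\ln(m_\tau^2/m_\mu^2)-136>0$. For $\ell=e$, $n_{XY}=1$ and $\beta_e=32\ln(m_\tau^2/m_e^2)-128>0$, and the remaining helicity amplitudes only add to the rate. The other two modes have no dipole term and have weights $1+\delta_{XY}$~\cite{clt}. In the Euclidean norm, therefore,
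\be\label{data}
\|x_1+P\|\le A_1,\quad \|x_2+x_4+P\|\le A_2,\quad \|x_3\|\le A_3,\quad \|x_4\|\le A_4/\sqrt2 .
\ee
The one-loop vector $P$ is the sum of $4\eta_X$ and the leading-logarithmic photon penguin, and is the same for $\ell=e$ and $\mu$. It contains the possibly large $\tau\tau$ couplings and can cancel $x_1$, so $\tau\to3\mu$ alone is not enough. It drops out of the difference,
\be\label{diff}
\|x_1-x_2\|\le A_d\equiv A_1+A_2+A_4/\sqrt2 .
\ee

The first step is to relate $w$ to these amplitudes. The matrix $\hat X=X-\lambda q_2^X$ has eigenvalues $\lambda(q_1-q_2)\le0\le\lambda(q_3-q_2)$. The matrix
$$
[\lambda(q_3-q_2)-\hat X]\,[\hat X+\lambda(q_2-q_1)]=\lambda^2\Pi_X+\lambda S_X\hat X-\hat X^2
$$
is thus positive semidefinite, as in the Bhatia--Davis inequality~\cite{bd}. Its $\mu\mu$ element gives
\be\label{var}
|X_{\mu\tau}|^2\le(\hat X^2)_{\mu\mu}\le\lambda^2\Pi_X+\lambda|S_X||\hat X_{\mu\mu}| .
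\ee
By Cauchy's interlacing theorem, the middle eigenvalue of $\hat X$, which is zero, lies between the two eigenvalues of its $e$--$\mu$ block. Hence $\hat X_{\mu\mu}\hat X_{ee}\le|X_{\mu e}|^2$. Inserting $\hat X_{ee}=\hat X_{\mu\mu}-(X_{\mu\mu}-X_{ee})$ and solving the quadratic inequality, we find
\be\label{inter}
2|\hat X_{\mu\mu}|\le|X_{\mu\mu}-X_{ee}|+\sqrt{(X_{\mu\mu}-X_{ee})^2+4|X_{\mu e}|^2}.
\ee
We sum this over both chiralities and multiply by $\sqrt w\le(|l|+|r|)/2$. The right side becomes a sum over the four components of $x_1-x_2$ and $x_3$. The Cauchy--Schwarz inequality and Eqs.~(\ref{data}) and (\ref{diff}) then give
\be\label{y}
\sqrt w\left(|\hat L_{\mu\mu}|+|\hat R_{\mu\mu}|\right)\le2y,\qquad
y=\frac14\left(A_d+\sqrt{A_d^2+4A_3^2}\right)=0.0150\ {\rm TeV}^{-2}.
\ee
For any $k>0$ we have $w^2\le w(k|l|^2+|r|^2/k)/2$. With $\xi=\lambda\sqrt w$, Eqs.~(\ref{var}) and (\ref{y}) now yield
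\be\label{main}
w^2\le\frac12\left(k\Pi_L+\frac{\Pi_R}{k}\right)\xi^2
+\max\left(k|S_L|,\frac{|S_R|}{k}\right)\xi\,y .
\ee
This holds whatever the value of $P$.

The second step is to bound $\xi$, which can be done in two ways. In this step we drop $P$. It is compared here with terms of order $\lambda q\,l$ and $\lambda q\,r$, and acts like a shift of the charges by a fraction $\epsilon\sim(\alpha/\pi)\ln(M^2/m_\tau^2)\approx0.03$ of the largest one. This is the order of the two-loop corrections omitted from Eq.~(\ref{loop}). It can be restored by replacing $A_{1,2}$ with $A_{1,2}+\|P\|$ in Eqs.~(\ref{xi1}) and (\ref{abar}).

Interlacing implies $(\lambda q_2^Y)^2\le Y_{ee}^2+Y_{\mu\mu}^2+2|Y_{\mu e}|^2$. Multiplying by $|l|^2+|r|^2\ge2w$ and summing over $Y$, we obtain the first bound,
\be\label{xi1}
\xi\le\frac{A_0}{\sqrt{2[(q_2^L)^2+(q_2^R)^2]}},\qquad
A_0^2=A_1^2+\left(A_2+\frac{A_4}{\sqrt2}\right)^2+2A_3^2 ,
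\ee
where $A_0=0.0235$ TeV$^{-2}$.

The second bound comes from $\tau\to\mu\gamma$. By Eqs.~(\ref{dip}) and (\ref{loop}), $|D_L|^2+|D_R|^2\le A_\gamma^2$, where
\bea\label{D}
D_R&=&(R^2)_{\mu\tau}+\rho(L^2)_{\mu\tau}-3rL_{\tau\tau}-3\rho\,lR_{\mu\mu}\nonumber\\
&=&V_R+(x_4-x_2)^{RR}+\rho(x_4-x_2)^{LL}+3(x_1+x_2)^{RL}-3\rho\,x_1^{LR},\nonumber\\
V_R&=&\lambda\left[(T_R-3T_L)\,r+\rho\,T_L\,l\right],
\eea
and $D_L$, $V_L$ follow by exchanging the chiralities. In the second line we removed the $\tau\tau$ entries with $X_{\tau\tau}=\lambda T_X-X_{ee}-X_{\mu\mu}$. Writing $x_4-x_2=2x_4-(x_2+x_4)$, we find from Eq.~(\ref{data}) that the two-component vector $D-V$ has norm at most
$3(1+\rho)A_1+\sqrt{9+(1+\rho)^2}\,A_2+\sqrt2(1+\rho)A_4$. Thus
\be\label{abar}
\|V\|\le\bar A\equiv A_\gamma+3.2(A_1+A_2)+1.5A_4=0.488\ {\rm TeV}^{-2}.
\ee
Solving for $r$ and $l$ gives $\lambda r=p\cdot V/\Delta$ and $\lambda l=p^\prime\cdot V/\Delta$, where $V=(V_R,V_L)$ and
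\bea
p&=&(T_L-3T_R,\,-\rho T_L),\qquad p^\prime=(-\rho T_R,\,T_R-3T_L),\nonumber\\
\Delta&=&(T_L-3T_R)(T_R-3T_L)-\rho^2T_LT_R .
\eea
The real symmetric matrix of the form $(p\cdot V)(p^\prime\cdot V)$ has eigenvalues $(p\cdot p^\prime\pm\|p\|\|p^\prime\|)/2$. It follows that
\be\label{xi2}
\xi\le\frac{\bar A}{\sqrt2\,h},\qquad
h=\frac{|\Delta|}{\sqrt{\|p\|\|p^\prime\|+|p\cdot p^\prime|}} .
\ee
For vector-like charges $h=(2-\rho)|T|$.

Equation~(\ref{main}), with $\xi$ replaced by the smaller of the bounds (\ref{xi1}) and (\ref{xi2}), is our main result. It contains only the charges and the experimental limits. Table~\ref{tab} gives examples. The numbers inherit the accuracy of the standard formulas used, which omit higher loops and $O(\rho)$ terms in the three-body rates. Each experimental limit is imposed separately, as published.

\begin{table}
\caption{Limits on the tau loop from five tau decays, rounded upward. They hold for every mass $M\gg m_\tau$, coupling and pair of rotations.\label{tab}}
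\begin{tabular}{cccc}
$q^L$ & $q^R$ & $\delta a_\mu\ [10^{-10}]$ & $|d_\mu|\ [10^{-23}\,e\,{\rm cm}]$\\
\hline
$(0,0,1)$ & $(0,0,1)$ & 2.5 & 2.3\\
$(0,0,1)$ & $(0,0,2)$ & 2.9 & 2.7\\
$(0,0,1)$ & $(-1,0,0)$ & 1.8 & 1.7\\
$(-2,1,1)$ & $(-2,1,1)$ & 1.1 & 1.1\\
$(-3,1,2)$ & $(-3,1,2)$ & 1.6 & 1.5\\
$(-1,0,2)$ & $(-1,0,2)$ & 13 & 12\\
\end{tabular}
\end{table}

The limit is finite unless $q_2^L=q_2^R=0$ and $\Delta=0$, which happens in two cases. In the first, $T_L=T_R=0$, so both sets of charges have the form $(-q,0,q)$ of $L_\mu-L_\tau$. No limit of this kind can exist there, because maximal mixing gives the purely $\mu\tau$ coupling of Ref.~\cite{foot}. In the second, $T_R/T_L$ equals $3$ or $1/3$ up to $O(\rho^2)$. The $\tau\to\mu\gamma$ amplitude can then cancel, and near this ratio Eq.~(\ref{xi2}) is not useful.

For vector-like charges only the first case occurs, and we can say how close to it a model must be. Since $|X_{\mu\tau}|\le\lambda(q_3-q_1)/2$, we have $w\le\xi(q_3-q_1)/2$. A shift of $221\times10^{-11}$ needs $w\ge w_0=0.465$ TeV$^{-2}$, and so
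\be
\frac{|q_1+q_2+q_3|}{q_3-q_1}<0.2,\qquad \frac{|q_2|}{q_3-q_1}<0.013 ,
\ee
up to the $O(\epsilon)$ shift of the charges.

The limit can be made nearly optimal for vector-like charges with $\Pi=0$. This class consists of the model of Ref.~\cite{hlsz} with any universal charge added, and includes $B-3L_\tau$ and $B_3-L_3$. Here $L=g_0+g_1uu^\dagger$ and $R=g_0+g_1vv^\dagger$, with $g_0=\lambda q_2$, $g_1=\lambda S$ and unit vectors $u,v$. Since $S=T-3q_2$, Eqs.~(\ref{xi1}) and (\ref{xi2}) give $\sqrt w|g_0|<0.012$ TeV$^{-2}$ and $\sqrt w|g_1|<0.214$ TeV$^{-2}$.

We now add $Br(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{meg}. For any charges it requires $|E_{L,R}|<2\times10^{-5}$ TeV$^{-2}$, where
\be\label{E}
E_R=\rho R_{e\mu}(R_{ee}+R_{\mu\mu}-3L_{\mu\mu})+R_{e\tau}(\rho r^*-3l^*)
\ee
and $E_L$ is its mirror image. In the present class
\be
E_R=\frac{v_e}{v_\mu}\left\{\rho\hat R_{\mu\mu}\left[g_1(1-3|u_\mu|^2)-g_0\right]-3rl^*\right\}.
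\ee
We may assume $w\ge0.04$ TeV$^{-2}$, since otherwise Eq.~(\ref{third}) below already holds. By Eq.~(\ref{y}), the first term in braces is then less than 0.02 TeV$^{-2}$ in modulus, while the second is at least 0.12 TeV$^{-2}$. Hence $|v_e/v_\mu|<2\times10^{-4}$, and likewise for $u$. To this accuracy $x_3=x_4=0$ and $X_{ee}=g_0$. We can therefore repeat the derivation with $A_3=A_4=0$ and $A_0=A_2$, which gives
\be\label{third}
w^2\le\frac{A_1+A_2}{2}\left[\frac{A_\gamma+3.2(A_1+A_2)}{\sqrt2\,(2-\rho)}+\frac32A_2\right]
=(0.044\ {\rm TeV}^{-2})^2 .
\ee
In terms of the moments,
\be\label{num}
\delta a_\mu<2.1\times10^{-10},\qquad |d_\mu|<2.0\times10^{-23}\,e\,{\rm cm}.
\ee
The first limit is more than five times stronger than the one-sided 90\% C.L. limit $1.2\times10^{-9}$ from $a_\mu$ itself~\cite{wp25}. The second is over three orders of magnitude below the direct limit, and below the reach of PSI.

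To see that little room is left, take $u=v=(0,s,c)$ with $s^2=0.056$, $g_1=0.845$ TeV$^{-1}$ and $g_0=-0.025$ TeV$^{-1}$. The four components of $P$ are equal here and have been absorbed in $g_0$. In TeV$^{-2}$, the components of $x_1$, $x_2$ and $D$ are $0.00434$, $-0.00486$ and $-0.2875$. The branching ratios into $3\mu$, $\mu ee$ and $\mu\gamma$ are $(1.85,\,1.59,\,4.19)\times10^{-8}$, and electron flavor is conserved. This point satisfies all six limits and has $Kw=1.8\times10^{-10}$.

We finally turn to the mass. The point $g^2=4\pi$, $s^2=1/2$, $M=2.6$ TeV of Ref.~\cite{hlsz} has $w=w_0$. It also has $Br(\tau\to3\mu)=6B_e(w_0/G)^2=2\times10^{-4}$, and is excluded. For any $Z^\prime$ with $\Pi_L=\Pi_R=0$, chiral or not, Eq.~(\ref{main}) with $k^2=|S_R/S_L|$ gives
\be
M\le\frac{g\sqrt{|S_LS_R|}\;y}{w^{3/2}} .
\ee
For $g^2|S_LS_R|\le4\pi$ and $w\ge w_0$ this is $M<0.17$ TeV. The argument does not use $\tau\to\mu\gamma$, so it covers the ratio $T_R/T_L=3$ as well.

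A mass limit also holds for arbitrary charges, including both exceptional cases. Let $g^2(q_i^X)^2\le4\pi$, so that no entry of $L$ or $R$ exceeds $z=\sqrt{4\pi}/M$ in modulus. By $SU(2)_L$ invariance the neutrinos couple through $L$, and the $Z^\prime$ affects $\tau\to\mu\nu\bar\nu$. This constraint was applied to purely $\mu\tau$ couplings in Refs.~\cite{buras,acds,foot,fj}. Keeping only the $\nu_\tau\bar\nu_\mu$ channel, we have for any couplings
\be\label{lfu}
\frac{\Gamma}{\Gamma_{SM}}\ge\left(1+\frac{|l|^2}{G}\right)^2+\frac{w^2}{G^2}
-2\kappa\left(1+\frac{|l|^2}{G}\right)\frac{{\rm Re}(rl^*)}{G}
\ge\left(1+\frac{|l|^2-\kappa w}{G}\right)^2 .
\ee
The interference term is the one described by the Michel parameter $\eta$~\cite{pich}. With $x=\rho^2$,
$$
\kappa=2\rho\,\frac{1+9x-9x^2-x^3+6x(1+x)\ln x}{1-8x+8x^3-x^4-12x^2\ln x}=0.1115 .
$$

We must check that a change in $\tau\to e\nu\bar\nu$ cannot hide this effect. Suppose $M\ge2$ TeV and $\delta a_\mu\ge Kw_0$. Equation~(\ref{amu}) gives $w_0\le|r||l-\rho r/3|$, so $|3l-\rho r|\ge3w_0/z>0.78$ TeV$^{-1}$. Equation~(\ref{data}) gives $|R_{e\mu}|\le A_3/\sqrt{2w_0}$. The first term of Eq.~(\ref{E}) is then at most $5\rho z|R_{e\mu}|<5\times10^{-3}$ TeV$^{-2}$. Hence $|R_{e\tau}|<7\times10^{-3}$ TeV$^{-1}$, and the same holds for $L_{e\tau}$. The relative change in $\Gamma(\tau\to e\nu\bar\nu)$, which is $2|L_{e\tau}|^2/G+(|L_{e\tau}|^2+|R_{e\tau}|^2)\,{\rm tr}L^2/G^2$, is below $10^{-5}$.

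The measured ratio of the two amplitudes, $g_\mu/g_e=1.0002\pm0.0011$~\cite{hflav}, therefore requires $|l|^2-\kappa|l||r|\le G\delta$, with $\delta=0.0016$ at one-sided 90\% C.L. We solve this for $|l|$ and insert it in $\delta a_\mu\le K(|l||r|-\rho|r|^2/3)$. The result increases with $|r|$ because $\kappa/2>\rho/3$, so
\be
\delta a_\mu\le K\left[\left(\frac\kappa2-\frac\rho3\right)z^2+z\sqrt{G\delta+\frac{\kappa^2z^2}{4}}\right].
\ee
At $M=2.3$ TeV the bracket is 0.463 TeV$^{-2}$, which is less than $w_0$. Thus $M<2.3$ TeV for every flavor structure, whereas the limit on the coupling alone would allow 5.2 TeV. This bound too is nearly reached. For $M=2.1$ TeV, a purely $\mu\tau$ coupling with $r=z$ and $l=0.31$ TeV$^{-1}$ gives the required shift. Including the $\nu_\mu\bar\nu_\tau$ channel, it has $g_\mu/g_e=1.0014$.

In summary, rare tau decays limit the tau-mass enhanced dipole moments of the muon by a function of the $Z^\prime$ charges alone. The result assumes a single $Z^\prime$, with no cancellation against other new particles, and fails only for charges of the $L_\mu-L_\tau$ form and near one chiral ratio. A $Z^\prime$ with vector-like charges that singles out one family obeys Eq.~(\ref{num}) for all mixing angles and phases. Its tau loop falls short of the shift proposed in Ref.~\cite{hlsz} by a factor of ten, and it could not account for an electric dipole moment seen at PSI. Any perturbative $Z^\prime$ that does produce that shift must be lighter than 2.3 TeV.

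\end{document}
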